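\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\B{\mathscr B}
\def\V{\mathscr V}
\def\F{\mathfrak F}
\def\K{\mathfrak K}
\def\D{\mathfrak D}
\def\Sob{\mathfrak H}
\def\RE{\mathbb R}
\def\dom{\operatorname{dom}}
\def\wH{\widehat H}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[$H+A^*+A$ at the endpoint regularity]{On the self-adjointness and renormalizability of $H+A^{*}+A$ at the endpoint regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Posilicano's construction of $H+A^*+A$ requires $A$ to be bounded by $|H|^s$ for some $s<1$, and it takes the existence of suitable counterterms as a hypothesis. We extend it to $s=1$ and to a larger class of boundary conditions. For a boson field coupled to an arbitrary semibounded system through a form factor $V$ with $V/\omega$ square integrable at high energies, we then prove that counterterms acting on the system alone always exist. We obtain the domain and the resolvent of the renormalized Hamiltonian, and norm resolvent convergence with a rate. No commutation relations are imposed on $V$. For generalized spin-boson models the condition on $V$ is necessary and sufficient, and the usual second order counterterm does not suffice. The proof solves an operator Riccati equation by means of a Poincar\'e-type inequality in Fock space.
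\end{abstract}

\maketitle

\section{Introduction}

Let $H\ge0$ be self-adjoint in $\F$, with associated scale $\Sob_s$, and let $A$ be an abstract annihilation operator. In \cite[Theorems 3.10 and 3.13]{P20}, Posilicano, building on the work of Lampart and Schmidt \cite{LS}, realizes $H+A^*+A$ as a self-adjoint operator on
\be\label{old}
\{\psi\in\F:\psi+(H+\lambda)^{-1}A^*\psi\in\Sob_1\}\,,
\ee
gives a Kre\u\i n-type formula for its resolvent, and obtains it as a norm resolvent limit of cutoff Hamiltonians $H+A_n^*+A_n+E_n$. He assumes that $A\in\B(\Sob_s,\F)$ for some $s<1$ and that $A$ has dense kernel and range. He also assumes that counterterms $E_n$ are given for which $E_n-A_n(H+\lambda)^{-1}A_n^*$ converges to a small perturbation. The condition on the range was removed in \cite{P24}; the restriction $s<1$ and the hypothesis on the counterterms remain there. See \cite{BL} for a related abstract theory.

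Consider now $H=K+{\rm d}\Gamma(\omega)$ and $A=\int V(k)^*a(k)\,dk$, where $K$ and $V(k)$ act on the Hilbert space $\K$ of a quantum system. The endpoint $s=1$ corresponds to $V/\omega$ being square integrable at high energies. It has been reached under algebraic hypotheses on $V$. Hinrichs, Lampart and Valent\'in Mart\'in \cite{HLV} treat commuting sums of a normal and a $2$-nilpotent interaction. Alvarez, Lill, Lonigro and Valent\'in Mart\'in \cite{ALLV} treat $V=\sum_jf_jB_j$ with commuting matrices $B_j$ and $\inf\omega>0$. For generic $B_j$, the authors of \cite{ALLV} expect iterative methods to succeed below the endpoint, but probably not at it.

The iterative method closest to ours is Lampart's \cite{L23}, for polaron models with $s<1$. He observes that renormalization would follow from a solution $S$ of
\be\label{ric}
S=E-A(H+S+\lambda)^{-1}A^*
\ee
with good bounds as the cutoff is removed. He leaves the solvability of \eqref{ric} open and constructs approximate solutions, with a number of steps that diverges as $s\uparrow1$.

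Our aim is to solve \eqref{ric} exactly, up to and including the endpoint. The main result, Theorem \ref{main}, says the following. Let $K\ge0$ be arbitrary and let
\be\label{cond}
\int\frac{\|V(k)\|^2}{\omega(k)(\omega(k)+1)}\,dk<\infty
\ee
(a weaker condition suffices). Then there are bounded operators $E_n$ on $\K$ such that $H+A_n^*+A_n+E_n$ converges in norm resolvent sense. The limit has an explicit domain and resolvent, and the error is linear in the distance between the form factors. The field may be massless and the coupling arbitrarily strong.

When $\dim\K<\infty$, condition \eqref{cond} is also necessary (Theorem \ref{iff}). Necessity was known for the standard spin-boson model \cite{DM} and when the ultraviolet parts of the $V(k)$ have a common eigenvector \cite{HLV}. Theorem \ref{second} shows that the counterterm used in \cite{HLV,ALLV} can fail for noncommuting couplings, even with $s<1$; in such examples no matrix counterterm satisfies the hypotheses of \cite[Theorem 3.10]{P20}. For a particle with a dispersion relation of linear growth, the $E_n$ can be taken to be real numbers (Theorem \ref{polaron}). This extends the corresponding case of \cite{L23} to the endpoint and from strong to norm resolvent convergence.

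The factorization that leads to \eqref{ric} is taken from \cite{LS,L23}. The pull-through formula, and the use of the field energy as a parameter with respect to which operators are differentiated, are familiar from \cite{BFS}. The new ingredient is Lemma \ref{poin}. It bounds a number-preserving operator relative to $H$, uniformly in the boson number, by two first order differences. Neither difference sees the counterterm, and in the resulting norm the right-hand side of \eqref{ric} is a contraction.

Section 2 contains the abstract theory, which is elementary. In Section 3 we solve \eqref{ric}, prove the main theorem and apply it.

\subsection{Notations.}
\begin{itemize}
\item $\dom(L)$ and $\varrho(L)$ are the domain and the resolvent set of $L$, and $\B(X,Y)$ is the space of bounded operators from $X$ to $Y$.
\item $\Sob_s=\dom(H^s)$ with the graph norm, and $\Sob_{-s}$ is its dual.
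\item The adjoint of $B\in\B(\Sob_1,\F)$ is taken in $\B(\F,\Sob_{-1})$. If $B$ is symmetric, this adjoint extends $B$ and is written $\overline B$.
\end{itemize}

\section{Boundary conditions and Kre\u\i n-type resolvent formulae.}

Let $H\ge0$ be self-adjoint, let $A,S\in\B(\Sob_1,\F)$ with $S$ symmetric, and let $\lambda>0$. We set
$$
L:=H+S+\lambda\,,\qquad G:=-(AL^{-1})^*\,,\qquad \D:=\{\psi\in\F:\psi-G\psi\in\Sob_1\}
$$
and suppose that
\be\label{hyp}
\|S(H+\lambda)^{-1}\|<1\,,\qquad 1\in\varrho(G)\,.
\ee
By the first condition, $L$ is self-adjoint on $\Sob_1$, positive and boundedly invertible, so that $G$ is well defined. For $z\in\varrho(H+S)$ let
$$
R_z:=(-H-S+z)^{-1}\,,\qquad G_z:=(AR_{\bar z})^*=R_zA^*\,.
$$
Then $G=G_{-\lambda}$ and $G_z-G=-(z+\lambda)R_zG\in\B(\F,\Sob_1)$.

\begin{theorem}\label{abs}
Suppose \eqref{hyp}. Then $\wH_S:=(1-G^*)L(1-G)-\lambda$ is self-adjoint on $\D$, $\wH_S\ge-\lambda$, and
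\be\label{res}
(\wH_S+\lambda)^{-1}=(1-G)^{-1}L^{-1}(1-G^*)^{-1}\,.
\ee
If $T$ is symmetric and $\wH_S$-bounded with relative bound less than one, then $\wH_{S,T}:=\wH_S+T$ is self-adjoint on $\D$ and bounded from below, and
\be\label{act}
\wH_{S,T}\psi=\overline H\psi+A^*\psi+\big(A(1-G)+\overline S+T\big)\psi\,.
\ee
For $z\in\varrho(H+S)\cap\varrho(\wH_{S,T})$ one has
\be\label{krein}
(-\wH_{S,T}+z)^{-1}=R_z-\begin{bmatrix}G_z&R_z\end{bmatrix}
\begin{bmatrix}T+A(G_z-G)&G_{\bar z}^*-1\\ G_z-1&R_z\end{bmatrix}^{-1}
\begin{bmatrix}G_{\bar z}^*\\ R_z\end{bmatrix},
\ee
the block matrix being a bijection from $\D\oplus\F$ onto $\F\oplus\Sob_1$.
\end{theorem}

\begin{proof}
The right-hand side of \eqref{res} is bounded, positive and injective, with range $\D$. Its inverse $\wH_S+\lambda$ is therefore self-adjoint and positive. The Rellich--Kato theorem then applies to $\wH_{S,T}$.

For $\psi\in\D$ one has $\psi_z:=(1-G_z)\psi\in\Sob_1$ and
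$$
(1-G_{\bar z}^*)(H+S-z)\psi_z=(\overline H+\overline S-z)\psi+A^*\psi+A\psi_z\,.
$$
The choice $z=-\lambda$ gives \eqref{act}. For general $z$ it follows that
\be\label{fac}
\wH_{S,T}-z=-(1-G_{\bar z}^*)R_z^{-1}(1-G_z)+T+A(G_z-G)\,.
\ee
By \eqref{fac}, the block matrix maps $\psi\oplus\phi$ to $f\oplus h$ if and only if
$$
R_z\phi=h+(1-G_z)\psi\,,\qquad(\wH_{S,T}-z)\psi=f+(1-G^*_{\bar z})R_z^{-1}h\,.
$$
This system has a unique solution. If $f\oplus h=G_{\bar z}^*\xi\oplus R_z\xi$, then $(\wH_{S,T}-z)\psi=\xi$ and $R_z\xi-G_z\psi-R_z\phi=-\psi$, which is \eqref{krein}.
\end{proof}

\begin{lemma}\label{reg}
In Theorem \ref{abs}, suppose that $A^*\Sob_1\subseteq\F$ and that $H+A^*+A$ is self-adjoint on $\Sob_1$. If $S+T=E-AL^{-1}A^*$ on $\Sob_1$, with $E$ bounded and symmetric, then $\wH_{S,T}=H+A^*+A+E$.
\end{lemma}

\begin{proof}
If $\psi\in\Sob_1$, then $G\psi=-L^{-1}A^*\psi\in\Sob_1$, so $\psi\in\D$. By \eqref{act}, $\wH_{S,T}$ extends $H+A^*+A+E$. Both operators are self-adjoint.
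\end{proof}

\begin{theorem}\label{conv}
Suppose \eqref{hyp}, and let $A_n\to A$ and $S_n\to S$ in $\B(\Sob_1,\F)$, with $S_n$ symmetric. For large $n$ the pair $A_n,S_n$ satisfies \eqref{hyp}, and the operators $\wH_n$ it defines converge to $\wH_S$ in norm resolvent sense.

Let further $T$ be as in Theorem \ref{abs}, and let $T_n$ be symmetric with $\dom(T_n)\supseteq\dom(\wH_n)+\D$. Suppose that $\|T_n\psi\|\le c_1\|\wH_n\psi\|+c_2\|\psi\|$ on $\dom(\wH_n)$, with $c_1<1$ and $c_2$ independent of $n$, and that $\|(T_n-T)(\wH_S+\lambda)^{-1}\|\to0$. Then $\wH_n+T_n\to\wH_{S,T}$ in norm resolvent sense.
\end{theorem}

\begin{proof}
One has $L_n^{-1}\to L^{-1}$ in $\B(\F,\Sob_1)$, hence $G_n\to G$ in norm, and \eqref{res} gives the first statement. For the second we argue as in \cite{P20}. Fix $\gamma>c_2/(1-c_1)$ and put
$$
Q_n:=(\wH_n+T_n+i\gamma)^{-1}\,,\qquad Q:=(\wH_{S,T}+i\gamma)^{-1}\,.
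$$
The operators $B_n:=(T_nQ_n^*)^*$ extend $Q_nT_n$ and are uniformly bounded. By the second resolvent identity,
$$
Q_n-Q=(1-B_n)\big((\wH_n+i\gamma)^{-1}-(\wH_S+i\gamma)^{-1}\big)(1-TQ)-Q_n(T_n-T)Q\,.
$$
Both terms tend to zero in norm.
\end{proof}

\begin{remark}
For $S=0$, the domain $\D$ is \eqref{old}, and \eqref{hyp} holds for large $\lambda$ whenever $A$ is $H$-bounded with relative bound less than one. This includes every $A\in\B(\Sob_s,\F)$ with $s<1$. Thus the results above contain the construction in \cite[Theorem 3.13]{P20}, with no hypothesis on the kernel or the range of $A$. For semibounded $H$ they also contain the convergence in \cite[Theorem 3.10]{P20}, its relative bounds being understood uniformly in $n$. Below we take the opposite choice: $T=0$, and the whole self-energy goes into $S$.
\end{remark}

\section{Renormalizability of $H+A^*+A$.}

Let $(X,dk)$ be a $\sigma$-finite measure space with $L^2(X)$ separable, and let $\omega:X\to(0,\infty)$ be measurable. Let $K\ge0$ be self-adjoint in a separable Hilbert space $\K$; any semibounded $K$ reduces to this case by a shift. We take
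$$
\F=\bigoplus_{m\ge0}\F_m\,,\quad \F_m=L^2_{\rm sym}(X^m;\K)\,,\quad H=K+H_f\,,\quad H_f={\rm d}\Gamma(\omega)\,,
$$
and write $J:\K\to\F$ for the embedding onto $\F_0$. Operators on $\K$ act on $\F$, and operators on $\F$ act on $L^2(X;\F)$, by tensoring with the identity. Define
$$
a:\F_m\to L^2(X;\F_{m-1})\,,\qquad(a\psi)(k)\equiv a(k)\psi:=\sqrt m\,\psi(k,\cdot)\,.
$$
With $w_\lambda:=(\omega(\omega+\lambda))^{1/2}$, one has
\be\label{wa}
\|w_\lambda a\psi\|^2=\langle\psi,{\rm d}\Gamma(\omega^2+\lambda\omega)\psi\rangle\le\|(H+\lambda)\psi\|^2\,,\qquad\psi\in\Sob_1\,.
\ee

A \emph{coupling} is a linear map $V$ from $\K$ to the measurable $\K$-valued functions on $X$ such that
$$
\|V\|_\lambda:=\|w_\lambda^{-1}V\|_{\B(\K,L^2(X;\K))}<\infty\,.
$$
These norms are equivalent for different $\lambda>0$. We set
$$
\V:=\{V:\|V\|_\lambda\to0\text{ as }\lambda\uparrow\infty\}\,.
$$
If $(Vu)(k)=V(k)u$ and \eqref{cond} holds, then $V\in\V$ by dominated convergence. The annihilation operator of $V$ is $A:=(w_\lambda^{-1}V)^*w_\lambda a$. It does not depend on $\lambda$, and by \eqref{wa}
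\be\label{Ab}
\|A\psi\|\le\|V\|_\lambda\,\|(H+\lambda)\psi\|\,.
\ee

We call $V$ \emph{regular} if $V$ and $\omega^{-1/2}V$ belong to $\B(\K,L^2(X;\K))$. For $V\in\V$ the cutoffs $1_{\{\omega\le n\}}V$ are regular. They converge to $V$, because $\|1_{\{\omega>n\}}V\|_1\le\sqrt2\,\|V\|_n$.

Let $V$ be regular and $\psi\in\F_m$. Then $A^*\psi=(m+1)^{-1/2}\sum_{j=1}^{m+1}V^{(j)}\psi$, where $V^{(j)}$ is $V$ with the new variable put in the $j$-th place. Hence $\|A^*\psi\|\le\sqrt{m+1}\,\|V\|\,\|\psi\|$, and on each sector
\be\label{ccr}
aH=(H+\omega)a\,,\qquad aA=Aa\,,\qquad aA^*=A^*a+V\,.
\ee
The Cauchy--Schwarz inequality gives $\|A\psi\|\le\|\omega^{-1/2}V\|\,\|H_f^{1/2}\psi\|$. With the weight $\omega(k_2)/\omega(k_1)$ it also gives
$$
\|A^*\psi\|^2=\|V\psi\|^2+m\langle V^{(1)}\psi,V^{(2)}\psi\rangle\le\|V\psi\|^2+\|\omega^{-1/2}V\|^2\|H_f^{1/2}\psi\|^2\,.
$$
So, for regular $V$, the operator $H+A^*+A$ is self-adjoint on $\Sob_1$.

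\subsection{A Poincar\'e-type inequality.}
Fix $\lambda>0$ and write $w=w_\lambda$. A \emph{family} is a collection $S=\{S_m(t)\}_{m\ge0,\,t\ge\lambda}$ of self-adjoint operators $S_m(t)\in\B(\F_m)$ such that each map $t\mapsto S_m(t)$ is bounded and norm continuous, and
$$
S_0(\lambda)=0\,.
$$
For an operator function $B(t)$, let $(B^\omega(t)f)(k):=B(t+\omega(k))f(k)$. For $m\ge1$ define
$$
\nabla S_m(t):=aS_m(t)-S_{m-1}^\omega(t)\,a\ :\ \F_m\to L^2(X;\F_{m-1})\,.
$$
We introduce the quantities, possibly infinite,
$$
\alpha(S):=\sup_{m,\,t\ne t'}\frac{\|S_m(t)-S_m(t')\|}{|t-t'|}\,,\qquad
\beta(S):=\sup_{m,\,t}\|w^{-1}\nabla S_m(t)\|\,,
$$
$$
\tn S:=\alpha(S)+2\beta(S)\,.
$$

\begin{lemma}\label{poin}
For every family $S$, every $m\ge0$ and every $t\ge\lambda$,
$$
\|S_m(t)(H+t)^{-1}\|\le\tn S\,.
$$
\end{lemma}

\begin{proof}
For $0\le j\le m$, view $\F_m$ as a subspace of $L^2(X^j;\F_{m-j})$, and on the latter space define
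$$
(S^{[j]}\psi)(k_1,\dots,k_j):=S_{m-j}\big(t+\omega(k_1)+\dots+\omega(k_j)\big)\,\psi(k_1,\dots,k_j)\,.
$$
Thus $S^{[0]}=S_m(t)$. Let $\psi,\phi\in\F_m$ and $\phi_t:=(H+t)^{-1}\phi$.

Let $1\le j\le m$. For fixed $k_1,\dots,k_{j-1}$, the function $(S^{[j-1]}-S^{[j]})\psi$ of the remaining variables equals
$$
(m-j+1)^{-1/2}\,\nabla S_{m-j+1}\big(t+\omega(k_1)+\dots+\omega(k_{j-1})\big)\,\psi(k_1,\dots,k_{j-1},\cdot)\,.
$$
Therefore
$$
\|w(k_j)^{-1}(S^{[j-1]}-S^{[j]})\psi\|\le(m-j+1)^{-1/2}\beta(S)\,\|\psi\|\,.
$$
By the permutation symmetry of $\phi_t$ and by \eqref{wa},
$$
\|w(k_j)\phi_t\|^2=\frac1m\,\|wa\phi_t\|^2\le\frac1m\,\|\phi\|^2\,.
$$
Summing over $j$, we get
$$
|\langle\phi_t,(S^{[0]}-S^{[m]})\psi\rangle|\le\frac{\beta(S)}{\sqrt m}\sum_{l=1}^m\frac1{\sqrt l}\ \|\phi\|\,\|\psi\|\le2\beta(S)\,\|\phi\|\,\|\psi\|\,.
$$
Finally, $S_0(\lambda)=0$ gives $\|S_0(t')\|\le\alpha(S)\,t'$ for all $t'\ge\lambda$. Hence
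$$
\|S^{[m]}\phi_t\|\le\alpha(S)\,\|(H_f+t)\phi_t\|\le\alpha(S)\,\|\phi\|\,.
$$
Thus $\|(H+t)^{-1}S_m(t)\|\le\tn S$, and the claim follows by taking adjoints.
\end{proof}

In particular, $\tn\cdot$ is a norm on the families for which it is finite.

\subsection{The Riccati equation.}
Let $V$ be regular with $\|V\|_\lambda\le\frac15$, and let $\tn S\le\frac14$. By Lemma \ref{poin}, the self-adjoint operator $L_m(t):=H+t+S_m(t)$ in $\F_m$ is invertible, and
\be\label{Lb}
\|(H+t)L_m(t)^{-1}\|\le\tfrac43\,.
\ee
Define $G_m(t):=-L_{m+1}(t)^{-1}A^*:\F_m\to\F_{m+1}$. By \eqref{Ab} and \eqref{Lb},
\be\label{Gb}
\|G_m(t)\|=\|AL_{m+1}(t)^{-1}\|\le\tfrac43\|V\|_\lambda\le\tfrac4{15}\,.
\ee
We set
$$
E(V,S):=-AG_0(\lambda)\in\B(\K)\,,\qquad\Phi_V(S)_m(t):=E(V,S)+AG_m(t)\,.
$$
These operators are self-adjoint, $\Phi_V(S)_0(\lambda)=0$, and
\be\label{crude}
\|\Phi_V(S)_m(t)\|\le\frac4{3\lambda}\,(m+2)\,\|V\|^2\,.
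\ee
So $\Phi_V(S)$ is a family. The bound \eqref{crude} depends on the cutoff, while those in the next lemma do not.

\begin{lemma}\label{contr}
Let $V,V'$ be regular with $\|V\|_\lambda,\|V'\|_\lambda\le\frac15$, and let $\tn S,\tn{S'}\le\frac14$. Then
\begin{align}
\tn{\Phi_V(S)}&\le5\,\|V\|_\lambda^2\,,\label{ball}\\
\tn{\Phi_V(S)-\Phi_{V'}(S')}&\le\tfrac12\,\tn{S-S'}+2\,\|V-V'\|_\lambda\,.\label{lip}
\end{align}
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_V(S)$. The resolvent identity gives
\be\label{id1}
\Phi_m(t)-\Phi_m(t')=G_m(t)^*\big(t-t'+S_{m+1}(t)-S_{m+1}(t')\big)G_m(t')\,.
\ee
Now let $m\ge1$ and omit the argument $t$. By \eqref{ccr}, $aL_{m+1}=L_m^\omega a+\nabla S_{m+1}$ on $\Sob_1\cap\F_{m+1}$, that is,
$$
aL_{m+1}^{-1}=(L_m^\omega)^{-1}\big(a-\nabla S_{m+1}L_{m+1}^{-1}\big)\,.
$$
Multiplying on the right by $-A^*$ and using $aA^*=A^*a+V$, we get
$$
aG_m=G_{m-1}^\omega a-(L_m^\omega)^{-1}\big(V+\nabla S_{m+1}G_m\big)\,.
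$$
Apply $A$ to both sides. Both $A$ and $E(V,S)$ commute with $a$, and $-AL_m^{-1}=G_{m-1}^*$. Hence
\be\label{id2}
\nabla\Phi_m=(G_{m-1}^\omega)^*\big(V+\nabla S_{m+1}G_m\big)\,.
\ee
The operator $(G_{m-1}^\omega)^*$ acts fiberwise in $k$, so it commutes with $w^{-1}$.

Put $\varepsilon=\|V\|_\lambda$ and $g=\frac43\varepsilon$. From \eqref{id1} and \eqref{id2},
$$
\alpha(\Phi)\le g^2(1+\alpha(S))\,,\qquad\beta(\Phi)\le g\varepsilon+g^2\beta(S)\,.
$$
Thus $\tn\Phi\le g^2(1+\tn S)+2g\varepsilon\le\frac{44}9\varepsilon^2$, which proves \eqref{ball}.

For \eqref{lip}, take $\varepsilon=\frac15$ and $g=\frac4{15}$, put $\eta=\|V-V'\|_\lambda$ and $\tau=\tn{S-S'}$, and mark by a prime the objects built from $V',S'$. One has
$$
G_m-G_m'=-L_{m+1}^{-1}(A-A')^*-L_{m+1}^{-1}(S_{m+1}-S'_{m+1})G_m'\,.
$$
By \eqref{Ab}, \eqref{Lb} and Lemma \ref{poin},
\be\label{dG}
\delta:=\sup_{m,t}\|G_m(t)-G'_m(t)\|\le\tfrac43(\eta+g\tau)\,.
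\ee
Changing one factor at a time in \eqref{id1} and \eqref{id2}, we obtain
\begin{align*}
\alpha(\Phi-\Phi')&\le2g\delta\,(1+\alpha(S))+g^2\alpha(S-S')\,,\\
\beta(\Phi-\Phi')&\le\varepsilon\delta+g\eta+2g\delta\,\beta(S)+g^2\beta(S-S')\,.
\end{align*}
Therefore
$$
\tn{\Phi-\Phi'}\le\big(2g(1+\tn S)+2\varepsilon\big)\delta+g^2\tau+2g\eta\le\tfrac{304}{675}\,\tau+\tfrac{88}{45}\,\eta\,.\qedhere
$$
\end{proof}

\begin{theorem}\label{fix}
For each regular $V$ with $\|V\|_\lambda\le\frac15$ there is exactly one family $S^V$ with $\tn{S^V}\le\frac14$ and $\Phi_V(S^V)=S^V$. Moreover
$$
\tn{S^V}\le5\,\|V\|_\lambda^2\,,\qquad\tn{S^V-S^{V'}}\le4\,\|V-V'\|_\lambda\,.
$$
\end{theorem}

\begin{proof}
Let $S^{(0)}=0$ and $S^{(j+1)}=\Phi_V(S^{(j)})$. By Lemma \ref{contr}, the iterates have norm at most $\frac14$ and form a Cauchy sequence. By Lemma \ref{poin}, $S_m^{(j)}(t)(H+t)^{-1}$ converges in operator norm. In view of \eqref{crude}, $S_m^{(j)}(t)$ then converges strongly to a self-adjoint operator $S_m(t)$ obeying the same bound.

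By dominated convergence, $\nabla S_m^{(j)}(t)\to\nabla S_m(t)$ strongly. Both $\alpha$ and $\beta$ are lower semicontinuous under this convergence, the latter by Fatou's lemma. Hence $S$ is a family, $\tn S\le\frac14$, and $\tn{S-S^{(j)}}\to0$. By \eqref{lip}, $S$ is a fixed point. Uniqueness and the two bounds follow from Lemma \ref{contr}.
\end{proof}

We write $E(V):=E(V,S^V)$. This counterterm depends only on $K$, $\omega$, $\lambda$ and $V$, and it is computed by the geometrically convergent iteration above. We can now state the main result.

\begin{theorem}\label{main}
Let $K\ge0$ be any self-adjoint operator in $\K$, let $V\in\V$, and choose $\lambda$ with $\|V\|_\lambda<\frac15$. There is a symmetric, number-preserving $S\in\B(\Sob_1,\F)$ with the following properties.

{\rm(i)} $\|S(H+\lambda)^{-1}\|\le5\|V\|_\lambda^2$, and $G=-(A(H+S+\lambda)^{-1})^*$ has norm at most $\frac4{15}$. Hence
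$$
\wH:=(1-G^*)(H+S+\lambda)(1-G)-\lambda
$$
is self-adjoint and bounded from below on $\{\psi\in\F:\psi-G\psi\in\Sob_1\}$. Its action and resolvent are given by \eqref{act} and \eqref{krein} with $T=0$.

{\rm(ii)} Let $V_n$ be any regular couplings with $\|V_n-V\|_\lambda\to0$, and let $H_n:=H+A_n^*+A_n$. Then $H_n+E(V_n)\to\wH$ in norm resolvent sense, where $E(V_n)$ is bounded, self-adjoint and acts on $\K$ alone. More precisely, as soon as $\|V_n\|_\lambda\le\frac15$,
\be\label{rate}
\big\|(H_n+E(V_n)+\lambda)^{-1}-(\wH+\lambda)^{-1}\big\|\le\frac{34}\lambda\,\|V_n-V\|_\lambda\,.
\ee
\end{theorem}

\begin{proof}
Take $V_n$ as in (ii); the cutoffs of $V$ are one such sequence. Let $S_n$ be the operator $\bigoplus_mS_m^{V_n}(\lambda)$ on $\Sob_1$. By Lemma \ref{poin} and Theorem \ref{fix}, $S_n$ converges in $\B(\Sob_1,\F)$ to a symmetric, number-preserving operator $S$, which does not depend on the sequence. With $\eta_n:=\|V_n-V\|_\lambda$, the same results give
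$$
\|S(H+\lambda)^{-1}\|\le5\|V\|_\lambda^2\,,\qquad\|(S_n-S)(H+\lambda)^{-1}\|\le4\eta_n\,.
$$
The bound on $G$ follows as in \eqref{Gb}. So \eqref{hyp} holds, and Theorem \ref{abs} gives (i).

At $t=\lambda$, the fixed point equation says that
$$
S_n=E(V_n)-A_n(H+S_n+\lambda)^{-1}A_n^*
$$
on each sector, and hence on $\Sob_1$. This is \eqref{ric}. Let $L_n$ and $G_n$ be the operators of Section 2 built from $A_n$ and $S_n$. By Lemma \ref{reg} and \eqref{res},
$$
(H_n+E(V_n)+\lambda)^{-1}=(1-G_n)^{-1}L_n^{-1}(1-G_n^*)^{-1}\,.
$$
The inverses of $1-G_n$ and $1-G$ have norm at most $\frac{15}{11}$, and those of $L_n$ and $L$ have norm at most $\frac4{3\lambda}$. As in \eqref{dG}, $\|G_n-G\|\le3\eta_n$, and the resolvent identity gives $\|L_n^{-1}-L^{-1}\|\le\frac{64}{9\lambda}\eta_n$. Comparing with \eqref{res}, we bound the left-hand side of \eqref{rate} by
$$
\Big(8\big(\tfrac{15}{11}\big)^3+\tfrac{64}9\big(\tfrac{15}{11}\big)^2\Big)\frac{\eta_n}\lambda\le\frac{34\,\eta_n}\lambda\,.\qedhere
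$$
\end{proof}

\begin{remark}
Since $G^*J=0$ and $SJ=0$, formula \eqref{res} gives
$$
J^*(\wH+\lambda)^{-1}J=(K+\lambda)^{-1}\,.
$$
This is the renormalization condition behind $E(V_n)$: at the point $-\lambda$, the compression of the resolvent to the vacuum sector is the free one.
\end{remark}

\subsection{Generalized spin-boson models.}
In this subsection $\dim\K<\infty$, and $V(k)$ is a measurable matrix function with $\int_{\{\omega\le n\}}\omega^{-1}\|V(k)\|^2dk<\infty$ for every $n$. We take the regular couplings $V_n=1_{\{\omega\le n\}}V$ and put $H_n=H+A_n^*+A_n$.

\begin{theorem}\label{iff}
The following are equivalent:
\begin{itemize}
\item[(a)] condition \eqref{cond} holds;
\item[(b)] for some Hermitian matrices $E_n$, the sequence $H_n+E_n$ converges in norm resolvent sense to a self-adjoint operator bounded from below;
\item[(c)] the same holds in strong resolvent sense.
\end{itemize}
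In this case, a sequence $H_n+E_n$ has a self-adjoint strong resolvent limit if and only if $E_n-E(V_n)$ converges to a matrix $F$, and the limit is then $\wH+F$.
\end{theorem}

\begin{proof}
Theorem \ref{main} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. Assume (c), with limit $\widetilde H$, and write $\widetilde H_n=H_n+E_n$. Let $\gamma>0$, $u\in\K$ and $\phi=(\widetilde H_n+i\gamma)^{-1}Ju$. We claim the pull-through formula
$$
a(k)\phi=-(\widetilde H_n+i\gamma+\omega(k))^{-1}V_n(k)\phi\qquad\text{for a.e. }k\,.
$$
Indeed, $a(k)\phi\in\F$ for a.e.\ $k$, because $\int\omega\|a(k)\phi\|^2dk<\infty$. By \eqref{ccr}, the equation $(\widetilde H_n+i\gamma+\omega(k))a(k)\phi=-V_n(k)\phi$ holds sector by sector. The claim follows since the finite-particle vectors in $\Sob_1$ form a core for $\widetilde H_n$.

Now $\int\|J^*a(k)\phi\|^2dk\le\|\phi\|^2\le\gamma^{-2}\|u\|^2$. Letting $n\uparrow\infty$ and using Fatou's lemma, we find that the matrix function
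$$
B(k):=J^*(\widetilde H+i\gamma+\omega(k))^{-1}V(k)(\widetilde H+i\gamma)^{-1}J
$$
is square integrable. Since $J$ has finite rank, we can fix $\gamma$ so that $\|i\gamma(\widetilde H+i\gamma)^{-1}J-J\|\le\frac14$. Since $\widetilde H$ is bounded from below, there is then $r_0$ such that $\|r(\widetilde H-i\gamma+r)^{-1}J-J\|\le\frac14$ for all $r\ge r_0$. For $\omega(k)\ge r_0$ it follows that
$$
\|i\gamma\,\omega(k)B(k)-V(k)\|\le\tfrac9{16}\|V(k)\|\,.
$$
Hence $\|V(k)\|/\omega(k)\le\frac{16}7\gamma\|B(k)\|$ there, which gives (a).

For the last statement, put $F_n=E_n-E(V_n)$. If $F_n\to F$, then clearly $\widetilde H_n\to\wH+F$. Conversely, let $\widetilde H_n\to\widetilde H$ in strong resolvent sense. One has
$$
(H_n+E(V_n)+i)^{-1}-(\widetilde H_n+i)^{-1}=(\widetilde H_n+i)^{-1}F_n(H_n+E(V_n)+i)^{-1}\,.
$$
If $F_n$ were unbounded, dividing by $\|F_n\|$ and passing to a subsequence would give a matrix $F\ne0$ with $(\widetilde H+i)^{-1}F(\wH+i)^{-1}=0$, which is impossible. So $F_n$ is bounded. Each of its limit points $F$ satisfies $\widetilde H=\wH+F$, so there is only one.
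\end{proof}

In particular, a change of $\lambda$ changes $\wH$ only by a Hermitian matrix. In the setting of \cite{ALLV}, the Hamiltonian constructed there also differs from $\wH$ by such a matrix, so Theorem \ref{main} gives its operator domain. The next result shows that the counterterm of \cite{HLV,ALLV} is tied to their commutation hypotheses.

\begin{theorem}\label{second}
Suppose \eqref{cond} and $\omega\ge1$. Let $W=V/\omega$ and $E_n^{(2)}=\int\omega^{-1}V_n^*V_n\,dk$. If $H_n+E_n^{(2)}$ has a self-adjoint strong resolvent limit, then
\be\label{comm}
\iint\min\{\omega(k),\omega(k')\}\,\big\|[W(k),W(k')]\big\|^2\,dk\,dk'<\infty\,.
\ee
\end{theorem}

\begin{proof}
Let $\widetilde H$ be the limit, let $\psi\in\dom(\widetilde H)$, and put $W_n=V_n/\omega$ and $\psi_n=(H_n+E_n^{(2)}+i)^{-1}(\widetilde H+i)\psi$. Then $\psi_n\to\psi$, and
$$
\int\omega(k)\,\|(a(k)+W_n(k))\psi_n\|^2dk\le\langle\psi_n,(H_n+E_n^{(2)})\psi_n\rangle\le C\,.
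$$
The zero- and one-boson components of $(a(k)+W_n(k))\psi_n$ are
$$
\xi_n(k)=\psi_n^{(1)}(k)+W_n(k)\psi_n^{(0)}\,,\qquad\zeta_n(k,k')=\sqrt2\,\psi_n^{(2)}(k,k')+W_n(k)\psi_n^{(1)}(k')\,.
$$
So $\omega(k)^{1/2}\xi_n$ and $\omega(k)^{1/2}\zeta_n$ are bounded in $L^2$. Since $\psi_n^{(2)}$ is symmetric,
$$
[W_n(k),W_n(k')]\psi_n^{(0)}=W_n(k)\xi_n(k')-W_n(k')\xi_n(k)-\zeta_n(k,k')+\zeta_n(k',k)\,.
$$
After multiplication by $\min\{\omega(k),\omega(k')\}^{1/2}$, each term on the right is bounded in $L^2(X^2;\K)$. By Fatou's lemma, the integral \eqref{comm} with the commutator applied to $\psi^{(0)}$ is finite. Since $\dom(\widetilde H)$ is dense and $\dim\K<\infty$, the vector $\psi^{(0)}$ ranges over all of $\K$.
\end{proof}

\begin{remark}
Take $\K=\mathbb C^2$, $X=[1,\infty)\times\{1,2\}$, $\omega(r,j)=r$ and $V(r,j)=v(r)\sigma_j$, where $\sigma_1,\sigma_2$ are Pauli matrices.

If $v(r)^2=r^\theta$ with $\frac12\le\theta<1$, then \eqref{cond} holds. The integral \eqref{comm} is at least a positive multiple of $\int_1^\infty r^{2\theta-2}dr=\infty$. So Theorem \ref{main} applies, while $E_n^{(2)}$ fails.

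The hypotheses of \cite[Theorem 3.10]{P20} cannot be met here with matrices $E_n$. They require $E_n-A_n(H+\lambda)^{-1}A_n^*$ to converge on a dense domain. Taking vacuum components, and using $(K+\omega+\lambda)^{-1}-\omega^{-1}=O(\omega^{-2})$, one sees that $E_n-E_n^{(2)}$ would converge. Convergence of $H_n+E_n$ would then contradict Theorem \ref{second}.

If $v(r)^2=r/\log^2(1+r)$, the same conclusions hold. In addition, testing on $\F_1$ shows that $A\notin\B(\Sob_s,\F)$ for every $s<1$.
\end{remark}

\subsection{Polaron models.}
Let $X=\RE^d$, $\K=L^2(\RE^d)$, $p=-i\nabla_x$, and
$$
K=h(p)\,,\qquad V(k)=v(k)e^{-ik\cdot x}\,,
$$
so that $\|V\|_\lambda=\|v/w_\lambda\|_{L^2}$. Theorem \ref{main} applies to every measurable $h\ge0$ when $v/w_1\in L^2$. Its counterterms commute with translations, so they are functions of $p$. For dispersions such as $h(p)=(p^2+M^2)^{1/2}$, a different normalization makes them constant.

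\begin{theorem}\label{polaron}
Suppose that $h(p)\ge c|p|$ and $|h(p)-h(p')|\le\ell|p-p'|$ with $0<c\le\ell$, and set $\kappa=\ell/c$. Let $v/w_1\in L^2(\RE^d)$ and choose $\lambda$ with $\|V\|_\lambda<\frac1{5\kappa}$. Then, for approximations $V_n(k)=v_n(k)e^{-ik\cdot x}$, the conclusions of Theorem \ref{main} hold with real numbers as counterterms, and with $5\kappa$ in place of $5$.
\end{theorem}

\begin{proof}
We repeat the construction with families that commute with the translations generated by the total momentum $p+{\rm d}\Gamma(k)$; so do $H$, $A$ and $A^*$. For $q\in\RE^d$ write $B^q=e^{-iq\cdot x}Be^{iq\cdot x}$. Then $A^q=A$ and $\|H^q-H\|\le\ell|q|$. Redefine $\alpha(S)$ as the least constant such that
$$
\|S_m^q(t)-S_m(t')\|\le\alpha(S)\,(|t-t'|+\ell|q|)\qquad\text{for all }m,q,t,t'\,,
$$
and put $\tn S:=\kappa\alpha(S)+2\beta(S)$. If $\alpha(S)<\infty$, then $S_0(t)=f(t,p)$ for a Lipschitz function $f$. We replace the normalization $S_0(\lambda)=0$ by $f(\lambda,0)=0$. Then
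$$
|f(t,p)|\le\alpha(S)(t+\ell|p|)\le\kappa\alpha(S)(t+h(p))\,.
$$
In the proof of Lemma \ref{poin} only the last step changes. Now $S^{[m]}=f(t+H_f,p)$, so $\|S^{[m]}\phi_t\|\le\kappa\alpha(S)\|\phi\|$. Thus the lemma holds for the new norm.

Identity \eqref{id1} is replaced by
$$
AG_m^q(t)-AG_m(t')=G_m^q(t)^*\big(t-t'+H^q-H+S^q_{m+1}(t)-S_{m+1}(t')\big)G_m(t')\,.
$$
It shows that $-AG_0(\lambda)$ is a bounded real Lipschitz function of $p$. We define $E(V,S)$ as its value at $p=0$. Then $\Phi_V(S)$ is normalized, and \eqref{crude} and \eqref{id2} are unchanged.

The estimates for $\alpha$ and $\beta$ in the proof of Lemma \ref{contr} hold as written. In the resulting estimates for $\tn\cdot$, the factor $1+\tn S$ becomes $\kappa+\tn S\le\frac54\kappa$. For $\varepsilon\le\frac1{5\kappa}$ and $g=\frac43\varepsilon$ one has $\kappa g\le\frac4{15}$. Hence $\tn{\Phi_V(S)}\le5\kappa\|V\|_\lambda^2\le\frac15$, and \eqref{lip} holds with the same constants.

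The new normalization passes to the limit of the iterates, since by Lemma \ref{poin} the functions $f(\lambda,\cdot)$ converge locally uniformly. The proofs of Theorems \ref{fix} and \ref{main} now apply without change.
\end{proof}

\begin{remark}
For dispersions of linear growth, \cite{L23} assumes rotation invariance and a power bound on $v$ that gives $v/\omega^s\in L^2$ for some $s<1$, and obtains strong resolvent convergence at fixed total momentum. Theorem \ref{polaron} needs neither assumption, and it solves \eqref{ric} with a number $E$, as asked there.

For $h(p)=p^2$, which \cite{L23} also covers when $s<1$, we reach the endpoint only with counterterms depending on $p$. We do not prove that they can be chosen constant. Form factors for which $v/\omega$ is not square integrable at high energies lie outside Section 3. This includes the three-dimensional Nelson model, which falls under Section 2 with $S=0$ through the estimates of \cite{LS}, as in \cite{P20}.
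\end{remark}

\begin{thebibliography}{99}

\bibitem{ALLV} B. Alvarez, S. Lill, D. Lonigro, J. Valent\'in Mart\'in: Renormalization of generalized spin-boson models with critical ultraviolet divergences. arXiv:2508.00803.

\bibitem{BFS} V. Bach, J. Fr\"ohlich, I. M. Sigal: Renormalization group analysis of spectral problems in quantum field theory. {\it Adv. Math.} {\bf 137} (1998), 205--298.

\bibitem{BL} T. Binz, J. Lampart: An abstract framework for interior-boundary conditions. arXiv:2103.17124.

\bibitem{DM} T. N. Dam, J. S. M\o ller: Asymptotics in spin-boson type models. {\it Comm. Math. Phys.} {\bf 374} (2020), 1389--1415.

\bibitem{HLV} B. Hinrichs, J. Lampart, J. Valent\'in Mart\'in: Ultraviolet renormalization of spin boson models I. Normal and 2-nilpotent interactions. arXiv:2502.04876.

\bibitem{L23} J. Lampart: Hamiltonians for polaron models with subcritical ultraviolet singularities. {\it Ann. Henri Poincar\'e} {\bf 24} (2023); arXiv:2203.07253.

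\bibitem{LS} J. Lampart, J. Schmidt: On Nelson-type Hamiltonians and abstract boundary conditions. {\it Comm. Math. Phys.} {\bf 367} (2019), 629--663.

\bibitem{P20} A. Posilicano: On the self-adjointness of $H+A^*+A$. {\it Math. Phys. Anal. Geom.} {\bf 23} (2020); arXiv:2003.05412.

\bibitem{P24} A. Posilicano: On the resolvent of $H+A^*+A$. arXiv:2307.13830.

\end{thebibliography}

\end{document}
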